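# The complexity of deciding Saito freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a squarefree polynomial of degree $d$ in $n$ variables. We show that freeness of the hypersurface $f=0$ at a given point is decided by the ranks of two matrices with $O(d^2)$ rows. This gives a randomized test whose running time is polynomial in $n$, $d$ and the size of a circuit for $f$. When $f$ is homogeneous, the exponents can be found in the same time, and any fixed bound on the projective dimension of the module of logarithmic derivations can be tested as well. A free homogeneous $f$ has a basis computed by circuits of polynomial size.

Deciding whether a non-free point exists is harder. We show that it is equivalent to the Nullstellensatz problem, and NP-hard already for projective hyperplane arrangements over $\mathbb Q$.

## 1. Introduction

A reduced hypersurface is free at a point, in the sense of Saito [Sa], if the germs of vector fields tangent to it form a free module. The usual test computes the syzygies of the Jacobian ideal. This is expensive in many variables, since a single coefficient of a basis may have exponentially many terms.

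In this paper we determine how hard the problem is when the number of variables is part of the input. There are two answers. Freeness at a given point, and in particular freeness of a cone, can be decided in randomized polynomial time. The existence of a non-free point is exactly as hard, under randomized reductions, as the solvability of a system of polynomial equations.

Numerical tests for freeness have a long history. Freeness is a Cohen–Macaulay condition on the Jacobian ideal, by Terao [T1] and Aleksandrov [Al]. For cones over plane curves it is detected by the Tjurina number and the least degree of a syzygy [dPW], [Di]. Elencwajg and Forster [EF] detect the splitting of a vector bundle from its second Chern class and its restriction to a line. For arrangements there are the criteria of Yoshinaga [Yo] and Abe–Yoshinaga [AY], and the computations of Barakat and Kühne in rank three [BK]. Our criteria are of the same kind and rest on classical commutative algebra. What we add are the upper and lower complexity bounds.

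The scope of these results is limited. We do not know of a place where the complexity question was posed as a conjecture. Our algorithms are randomized, and we have not made them deterministic. We prove nothing about Terao's conjecture, which fails over $\mathbb F_{121}$ [Ts] and remains open over $\mathbb C$.

## 2. Notation

Let $S=\mathbb C[x_1,\dots,x_n]$ with $n\ge 3$. Let $f\in S$ be squarefree of degree $d\ge2$, with integer coefficients, and put $e=d-1$. Let $D(f)$ be the module of derivations $\theta$ of $S$ with $\theta(f)\in (f)$.

Let $F(x_0,\dots,x_n)$ be the homogenization of $f$ and $X\subset\mathbb P^n$ its zero set. Let $\Sigma$ be the scheme defined by $\partial_0F,\dots,\partial_nF$. As $F$ is squarefree, $\dim\Sigma\le n-2$. By Euler's formula, $\Sigma$ is defined on $\mathbb C^n$ by $f,\partial_1f,\dots,\partial_nf$. For $q\in\mathbb C^n$ we therefore have an exact sequence
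$$0\to D(f)_q\to \mathcal O_q^{\,n+1}\to\mathcal O_q\to\mathcal O_{\Sigma,q}\to0,$$
and likewise in the other affine charts. The Auslander–Buchsbaum formula gives
$$X \text{ is free at } q\iff \operatorname{pd}\mathcal O_{\Sigma,q}\le2\iff \operatorname{depth}\mathcal O_{\Sigma,q}\ge n-2. \tag{1}$$
The zero module has infinite depth, so points outside $\Sigma$ count as free.

Let $W\subset \mathbb P^n$ be the closed set of non-free points. Over a regular local ring of dimension at most two, every module has projective dimension at most two. Hence $\dim W\le n-3$.

Our algorithms receive $d$ and an arithmetic circuit for $f$, with gates $+,-,\times$ and integer constants. The formal degree of a gate is $1$ for a variable or a constant. It is the maximum of the formal degrees of the inputs at a sum or difference, and their sum at a product. The **size** $s$ of the input is the sum of $n$, the number of gates, the largest formal degree and the bit lengths of the constants. Lists of monomials (with exponents in unary), products of linear forms and determinants can all be put in this form at polynomial cost.

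We use the following standard operations, all of which have polynomial cost (see [BCS]): evaluation at an integer point, homogenization, partial differentiation, and extraction of a coefficient with respect to a bounded number of variables. A randomized algorithm or reduction may err with probability at most $1/4$.

## 3. Freeness at a point

Let $T=\mathbb C[u,v,w]$ and $N=\dim T_{3e}=\binom{3e+2}{2}$. Given an $(n+1)\times3$ matrix $A$ with columns $a,b,c$, put
$$g_i=(\partial_iF)(ua+vb+wc)\in T_e,\qquad 0\le i\le n.$$
Note that we differentiate first and restrict afterwards. Define
$$\mu(A):T_{2e}^{\,n+1}\to T_{3e},\qquad (h_0,\dots,h_n)\mapsto\sum h_ig_i .$$
In the monomial bases, $\mu(A)$ has $N$ rows, and its entries are forms of degree $e$ in the entries of $A$.

**Definition 3.1.** Let $\rho$ be the largest rank of $\mu(A)$. For $p\in\mathbb P^n$, let $\rho_p$ be the largest rank of $\mu(A)$ among the matrices whose first column represents $p$.

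**Theorem 3.2.** *The hypersurface $X$ is free at $p$ if and only if $\rho_p=\rho$. For a rational point $p$, this can be decided in randomized time polynomial in $s$ and the bit length of $p$.*

The proof is in Section 5. We will see there that $N-\rho$ is the length of the intersection of $\Sigma$ with a general plane, and that $N-\rho_p$ is the same length for a general plane through $p$.

For example, let $p$ be the origin of $\mathbb C^3$. If $f=xyz$, both lengths are $3$. If $f=xyz(x+y+z)$, then $\Sigma$ is supported on six lines and the first length is $6$. The second is the colength of an ideal generated by three binary cubics, which is at least $1+2+3+1=7$. So the first surface is free at $p$ and the second is not.

## 4. Some known results

The first lemma is due to Serre; see [BH, Section 4.7].

**Lemma 4.1.** *Let $M\neq0$ be a finitely generated module over a Noetherian local ring. Let $y=(y_1,\dots,y_r)$ be elements of the maximal ideal such that $M/yM$ has finite length. Let $\chi(y;M)$ be the Euler characteristic of the Koszul complex. Then $\operatorname{length}(M/yM)\ge\chi(y;M)$, with equality if and only if $\operatorname{depth}M\ge r$.*

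When $\dim M=r$, this is the multiplicity criterion for Cohen–Macaulay modules. When $\dim M<r$, we have $\chi(y;M)=0$ and both conditions fail.

The second lemma is the Schwartz–Zippel lemma [Sc], applied to a largest nonzero minor.

**Lemma 4.2.** *Consider a matrix with $k$ rows whose entries are complex polynomials of degree at most $e$. Choose the values of the variables uniformly and independently from $\{1,\dots,R\}$. Then the matrix attains its largest rank with probability at least $1-ke/R$.*

The third is a form of the argument known as Sally descent. We include its short proof. Let $\mathfrak m=(x_1,\dots,x_n)$ and let $M$ be a finitely generated graded $S$-module. A linear form is **filter-regular** on $M$ if it lies in no associated prime of $M$ other than $\mathfrak m$.

**Lemma 4.3.** *Suppose that $y$ is filter-regular on $M$. If $M$ or $M/yM$ has positive depth, then $y$ is regular on $M$.*

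*Proof.* Let $H=H^0_{\mathfrak m}(M)$. Then $y$ is regular on $M/H$, so it suffices to show that $H=0$. This is clear if $M$ has positive depth. In the other case, the regularity of $y$ on $M/H$ shows that $H/yH$ embeds in $M/yM$. It has finite length, so it is zero, and $H=0$ by Nakayama's lemma. ∎

Finally we need the regularity bound of Galligo and Giusti (see [CS]). An ideal $I$ generated by forms of degree $e$ in $j\ge2$ variables has regularity at most $(2e)^{2^{j-2}}$. In particular, $I$ agrees with its saturation from that degree on.

## 5. Proof of Theorem 3.2

**Lemma 5.1.** *Suppose that the columns of $A$ span a plane $P\subset \mathbb P^n$ and that $\Sigma\cap P$ is finite. Then*
$$N-\operatorname{rank}\mu(A)=\operatorname{length}(\Sigma\cap P).$$

*Proof.* The $g_i$ have no common factor. So two general linear combinations $g,g'$ of them define a finite complete intersection $\Gamma\subset P$. The Koszul resolution of $\mathcal O_\Gamma$ shows that
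$$(T/(g,g'))_k=H^0(\mathcal O_\Gamma(k))\qquad\text{for } k\ge 2e-2.$$
The image of $\mu(A)$ contains $(g,g')_{3e}$. Hence the cokernel of $\mu(A)$ is the cokernel of
$$H^0(\mathcal O_\Gamma(2e))^{n+1}\to H^0(\mathcal O_\Gamma(3e)).$$
Taking global sections is exact on a finite scheme, so this cokernel is $H^0(\mathcal O_{\Sigma\cap P}(3e))$. ∎

**Lemma 5.2.** *There is an integer $\delta$ such that $\operatorname{length}(\Sigma\cap P)\ge\delta$ for every plane $P$ meeting $\Sigma$ in a finite scheme, with equality if and only if $P\cap W=\emptyset$.*

*Proof.* Let $y_1,\dots,y_{n-2}$ be linear equations for $P$, and tensor their Koszul complex with $\mathcal O_\Sigma$. The Euler characteristic of the resulting complex of sheaves is
$$\delta=\sum_i(-1)^i\binom{n-2}{i}\chi(\mathcal O_\Sigma(-i)),$$
which does not depend on $P$. The homology sheaves are supported on the finite set $\Sigma\cap P$. Hence, after dehomogenizing the $y_i$ at each point,
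$$\delta=\sum_{q\in\Sigma\cap P}\chi(y;\mathcal O_{\Sigma,q}).$$
Now apply Lemma 4.1 and Equation (1) at each $q$. ∎

**Lemma 5.3.** *A general plane through $p$ meets $\Sigma$ in a finite set and contains no point of $W$ other than possibly $p$.*

*Proof.* Under projection from $p$, planes through $p$ correspond to lines in $\mathbb P^{n-1}$. The image of $W\setminus\{p\}$ has dimension at most $n-3$. So does the set of points whose fibre in $\Sigma\setminus\{p\}$ is infinite. A general line misses both sets. It also meets the image of $\Sigma\setminus\{p\}$, which has dimension at most $n-2$, in finitely many points. ∎

**Proof of Theorem 3.2.** A matrix of polynomials attains its largest rank on a dense open set. A general plane misses $W$ and meets $\Sigma$ in a finite set. So $N-\rho=\delta$ by Lemmas 5.1 and 5.2. The same two lemmas, together with Lemma 5.3, show that $N-\rho_p=\delta$ if and only if $p\notin W$.

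For the algorithm, choose the free entries of the two matrices at random from $\{1,\dots,8eN\}$. Compute the forms $g_i$ by interpolation, and then compute the two ranks. Both matrices have $O(d^2)$ rows, $O(nd^2)$ columns and entries of polynomial bit length. By Lemma 4.2, the ranks equal $\rho$ and $\rho_p$ with probability at least $3/4$. ∎

## 6. Further results for homogeneous polynomials

In this section $f$ is homogeneous, $J=(\partial_1f,\dots,\partial_nf)$ and $M=S/J$. We have $D(f)=S\theta_E\oplus D_0$, where $\theta_E$ is the Euler derivation and $D_0\subset S^n$ is the module of syzygies of the partial derivatives. We call $f$ free if $D(f)$ is free. In that case let $m_1,\dots,m_{n-1}$ be the degrees of a homogeneous basis of $D_0$. The exponents of $f$ are $1,m_1,\dots,m_{n-1}$, and there is a resolution
$$0\to\bigoplus_i S(-e-m_i)\to S(-e)^n\to S\to M\to 0. \tag{2}$$

Given an $n\times j$ matrix $A$, substitute $x=Az$ in the generators of $J$. This gives an ideal $J_A\subset\mathbb C[z_1,\dots,z_j]$. Put
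$$h_j(k)=\min_A\ \dim\,(\mathbb C[z_1,\dots,z_j]/J_A)_k .$$
For fixed $j$, Lemma 4.2 computes $h_j(0),\dots,h_j(k)$ in randomized time polynomial in $s$ and $k$.

**Theorem 6.1.** *Fix $c\ge0$ and put $B=(2e)^{2^{c+1}}$. If $n\ge c+3$, then $\operatorname{pd}D(f)\le c$ if and only if*
$$h_{c+2}(k)=h_{c+3}(k)-h_{c+3}(k-1)\qquad\text{for }1\le k\le B. \tag{3}$$
*Consequently, for each fixed $c$, the condition $\operatorname{pd}D(f)\le c$ can be decided in randomized polynomial time.*

*Proof.* The condition $\operatorname{pd}D(f)\le c$ is equivalent to $\operatorname{depth}M\ge n-c-2$. It always holds if $n\le c+2$, so assume $n\ge c+3$.

For a basis $y_1,\dots,y_n$ of $S_1$, put $M^{(j)}=M/(y_{j+1},\dots,y_n)M$. There is a dense open set of bases for which $\dim M^{(j)}_k=h_j(k)$ for all $j$ and all $k\le B$. Within this set we can choose $y_n,y_{n-1},\dots$ one at a time so that each $y_j$ is filter-regular on $M^{(j)}$. Indeed, each choice only has to lie in a dense open set and avoid finitely many proper subspaces.

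Suppose that $\operatorname{depth}M\ge n-c-2$. Applying Lemma 4.3 for $j=n,n-1,\dots,c+3$ shows that $y_{c+3}$ is regular on $M^{(c+3)}$. Conversely, suppose that $y_{c+3}$ is regular on $M^{(c+3)}$. Applying the lemma for $j=c+4,\dots,n$ shows that $y_n,\dots,y_{c+3}$ is an $M$-regular sequence. Its length is $n-c-2$.

It remains to decide whether the kernel $K$ of $y_{c+3}$ on $M^{(c+3)}$ is zero. This kernel has finite length, so it vanishes in degrees at least $B$ by the regularity bound. Since
$$h_{c+2}(k)=h_{c+3}(k)-h_{c+3}(k-1)+\dim K_{k-1}\qquad (k\le B),$$
we have $K=0$ if and only if (3) holds. ∎

**Proposition 6.2.** *Suppose that $f$ is free, and put*
$$\lambda_j=h_2(e+j-2)-h_2(e+j-1),\qquad j\ge1.$$
*Then $\lambda_1\ge\lambda_2\ge\cdots$ is a partition of $e$, and the nonzero $m_i$ form its dual partition. In particular, the exponents can be computed in randomized polynomial time.*

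*Proof.* The module $M$ is Cohen–Macaulay of dimension $n-2$. Let $L\subset\mathbb C^n$ be a two-dimensional subspace which meets $V(J)$ only in $0$. The equations of $L$ form an $M$-regular sequence, so (2) stays exact on restriction to $L$. Thus
$$\sum_k h_2(k)t^k=\frac{1-nt^e+\sum_i t^{e+m_i}}{(1-t)^2}.$$
The left side is a polynomial, which forces $\sum m_i=e$. For $k\ge e$ we get
$$h_2(k)-h_2(k-1)=1-n+\#\{i \mid m_i\le k-e\}=-\#\{i\mid m_i>k-e\}.$$
Hence $\lambda_j=\#\{i\mid m_i\ge j\}$. ∎

A basis may have too many terms to be written out, but it always has a short description. The proof normalizes a basis by its jets at one point, as one does for normal forms of polynomial matrices in one variable.

**Theorem 6.3.** *If $f$ is free, then $D(f)$ has a homogeneous basis whose coefficients are computed by division-free circuits over $\mathbb C$ with $s^{O(1)}$ gates.*

*Proof.* Let $\theta_1,\dots,\theta_{n-1}$ be a basis of $D_0$ with $\deg\theta_i=m_i$. Fix $v\notin V(J)$. The sequence (2) splits at $v$, so the vectors $\theta_i(v)$ are independent. Choose linear forms $y_j$ and $w$ on $\mathbb C^n$ with $y_j(\theta_i(v))=\delta_{ij}$ and $w(v)=1$.

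We claim that for each $i$ there is a unique $\eta_i\in D_0$ of degree $m_i$ such that
$$y_j(\eta_i)-\delta_{ij}w^{m_i}\ \text{ vanishes at } [v]\in\mathbb P^{n-1} \text{ to order greater than } m_i-m_j \tag{4}$$
for every $j$ with $m_j\le m_i$.

The number of linear conditions in (4) is $\sum_j\dim S_{m_i-m_j}$, which is the dimension of $(D_0)_{m_i}$. So it is enough to show that the corresponding homogeneous conditions have no nonzero solution $\eta=\sum a_k\theta_k$. Among the nonzero $a_k$, choose one whose order at $[v]$ is least. This order is at most $\deg a_k=m_i-m_k$. It is also the order of $y_k(\eta)$, because $y_k(\theta_l)$ vanishes at $[v]$ exactly when $l\ne k$. This contradicts the condition for $j=k$, and the claim follows.

By (4), $y_j(\eta_i(v))=\delta_{ij}$ whenever $m_j\le m_i$. So the vectors $\eta_i(v)$ are independent. The matrix expressing the $\eta_i$ in terms of the $\theta_i$ therefore has a nonzero determinant, which is of degree zero. Hence the $\eta_i$ form a basis.

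Now let $x\in\mathbb C^n$ be general. The span $L$ of $v$ and $x$ meets $V(J)$ only in $0$. As in Proposition 6.2, the restrictions of the $\theta_k$ form a basis for the syzygies of the restricted partial derivatives. The uniqueness argument above therefore applies on $L$. It shows that $\eta(t)=\eta_i(v+tx)$ is the only vector of polynomials in $t$ of degree at most $m_i$ with
$$\sum_{l=1}^n\eta(t)_l\,(\partial_lf)(v+tx)=0,\qquad y_j(\eta(t))\equiv\delta_{ij}\,w(v+tx)^{m_i} \pmod{t^{m_i-m_j+1}},$$
where the congruence is imposed for $m_j\le m_i$.

This is a linear system with $O(nd)$ equations and unknowns. Its coefficients are polynomials in $x$ computed with $s^{O(1)}$ gates, and it has a unique solution over $\mathbb C(x)$. The coefficient of $t^{m_i}$ in that solution is $\eta_i(x)$.

Cramer's rule, applied to a nonsingular square subsystem, computes $\eta_i(x)$ with $s^{O(1)}$ gates, including divisions. By Strassen's theorem [St], divisions can be removed from a circuit computing a polynomial of degree at most $d$, at a cost polynomial in $d$ and the number of gates. ∎

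## 7. Freeness at every point

The **Nullstellensatz problem** asks whether finitely many integer polynomials have a common complex zero. By introducing a variable for each gate of a circuit, one may assume that the polynomials have degree at most two. The problem is NP-hard, and Koiran [Ko] showed that it lies in the class AM if the generalized Riemann hypothesis holds.

**Theorem 7.1.** *Deciding whether $f=0$ has a non-free point in $\mathbb C^n$ is equivalent to the Nullstellensatz problem under randomized polynomial-time many-one reductions. The equivalence holds already for $d\le3$.*

The second half of the proof uses the method of correct test sequences of Heintz and Schnorr [HS].

*Proof.* Given polynomials $q_1,\dots,q_k$ in $x$ of degree at most two, introduce new variables $y_i,z_j$ and put
$$f=y_1q_1+\dots+y_kq_k+z_1^2+z_2^2+z_3^2 .$$
At a singular point, all the $z_j$ and all the $q_i$ vanish. So the singular locus has codimension at least three in the ambient space. Hence $f$ is squarefree, and by (1) every singular point is non-free. Conversely, a common zero $x$ of the $q_i$ gives the singular point $(x,0,0)$. Thus there is a non-free point exactly when the $q_i$ have a common zero.

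For the other reduction, let $f$ be arbitrary. First compute $\rho$, with error probability at most $1/8$. Put $\Delta=eN$ and $R=8(n+1)\Delta^{n+1}$. Choose vectors $b_j,c_j\in\{1,\dots,R\}^{n+1}$ at random for $1\le j\le n+1$. For $p\in\mathbb C^n$, let $A_j(p)$ be the matrix with columns $(1,p),b_j,c_j$. Put $W_0=\mathbb C^n$ and
$$W_j=\{p\in\mathbb C^n \mid \operatorname{rank}\mu(A_i(p))<\rho\ \text{ for all } i\le j\}.$$
By Theorem 3.2, every $W_j$ contains $W\cap\mathbb C^n$.

The set $W_j$ is defined by equations of degree at most $\Delta$. By Bézout's inequality it has at most $\Delta^n$ irreducible components. On each component not contained in $W$, fix a point $p\notin W$. Then $\rho_p=\rho$. By Lemma 4.2, this point lies in $W_{j+1}$ with probability at most $\Delta/R$.

If none of the fixed points lies in $W_{j+1}$, then $W_{j+1}\setminus W$ is empty or has smaller dimension than $W_j\setminus W$. Therefore $W_{n+1}=W\cap\mathbb C^n$, except with probability at most $(n+1)\Delta^{n+1}/R=1/8$.

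Finally, $W_{n+1}$ is nonempty exactly when the equations
$$\mu(A_j(p))=U_jV_j,\qquad 1\le j\le n+1,$$
have a solution. Here the unknowns are $p$, matrices $U_j$ with $\rho-1$ columns, and matrices $V_j$ with $\rho-1$ rows. This is an instance of the Nullstellensatz problem of polynomial size. ∎

## 8. Locally free arrangements

A central arrangement in $\mathbb C^m$ is **locally free** if it is free at every point other than the origin. Equivalently, its projectivization has no non-free point. Local freeness is weaker than freeness and is a common hypothesis, for instance in [MS]. Theorem 3.2 tests the stronger property in randomized polynomial time. The weaker one cannot be tested in that time unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

**Theorem 8.1.** *Deciding whether a central arrangement over $\mathbb Q$ is locally free is coNP-hard.*

The proof adapts the generalized Vandermonde construction used to show that general position is hard to test; see Khachiyan [Kh].

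*Proof.* Given positive integers $s_1,\dots,s_m$ with $m\ge4$, it is NP-complete to decide whether $\sum\pm s_i=0$ for some choice of signs [Ka]. Put
$$K=1+\sum_i s_i,\qquad \sigma=K\sum_{i=1}^m3^i,\qquad E=\{\,3^iK\pm s_i \mid 1\le i\le m\,\}.$$
The set $E$ has $2m$ distinct elements.

Suppose that some $m$ elements of $E$ have sum $\sigma$. Their terms $\pm s_i$ add up to a multiple of $K$ of absolute value less than $K$, and so to zero. Uniqueness of the base three expansion then shows that exactly one element was taken for each $i$. The converse is clear. So suitable signs exist if and only if some $m$ elements of $E$ have sum $\sigma$.

Consider the arrangement defined by the forms
$$\alpha_a=x_1+ax_2+\dots+a^{m-2}x_{m-1}+(a^m-\sigma a^{m-1})x_m,\qquad a\in E.$$
Any $m-1$ of these forms are independent. The determinant of $\alpha_{a_1},\dots,\alpha_{a_m}$ is
$$(a_1+\dots+a_m-\sigma)\prod_{i<j}(a_j-a_i).$$

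If no $m$ elements have sum $\sigma$, then the forms vanishing at any nonzero point are independent. The arrangement has normal crossings away from the origin, and so it is locally free.

Otherwise, some nonzero point lies on exactly $k$ hyperplanes, with $k\ge m$. These form an arrangement of rank $m-1\ge3$ in which any three hyperplanes are independent. Its first two Betti numbers are $k$ and $\binom k2$.

Suppose that this arrangement were free, with nonzero exponents $d_1,\dots,d_{m-1}$. By Terao's theorem [T2], its Poincaré polynomial would be $\prod(1+d_it)$. Then
$$\sum d_i=k,\qquad \sum d_i^2=k^2-2\binom k2=k.$$
So every $d_i$ equals $1$ and $k=m-1$, a contradiction. Hence the original arrangement is not locally free. ∎

## 9. Speculation

The running time in Theorem 6.1 is polynomial only for fixed $c$. We expect that computing $\operatorname{pd}D(f)$ is NP-hard, even for arrangements. Theorem 8.1 does not show this, since both kinds of instances constructed there are non-free at the origin.

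For sparse polynomials, one may also ask whether the planes in Theorem 3.2 can be chosen deterministically. By Lemma 5.2, it would be enough to construct a short list of planes, one of which misses $W$ and meets $\Sigma$ in a finite set. One would also need a similar list of planes through $p$, one of which satisfies the conclusion of Lemma 5.3.
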